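\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theoremx}{Theorem}
\renewcommand{\theTheoremx}{\Alph{Theoremx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uX}{\underline{X}}

\begin{document}

\title[Perfect rings and Frobenius closure of parameter ideals]{Koszul homology of perfect rings and Frobenius closure of parameter ideals}
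\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polstra and Quy proved that an excellent equidimensional local ring of prime characteristic is $F$-nilpotent exactly when tight closure and Frobenius closure agree on its parameter ideals. We give a short proof, based on an elementary vanishing criterion for the local cohomology of a perfect ring. The proof also shows that it is enough to test the Frobenius powers of one parameter ideal.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(R,\fm,k)$ is a commutative Noetherian local ring of dimension $d$ and prime characteristic $p$. The Frobenius map acts on each local cohomology module $H^j_\fm(R)$. One calls $R$ \emph{weakly $F$-nilpotent} if this action is nilpotent for all $j<d$, and \emph{$F$-nilpotent} if it is also nilpotent on the tight closure of zero in $H^d_\fm(R)$. These singularities go back to \cite{BB05,ST17} and are surveyed in \cite{MM26}.

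Write $J^F$ and $J^*$ for the Frobenius closure and the tight closure of an ideal $J$. By a parameter ideal we mean an ideal generated by a full system of parameters. The main theorem of Polstra and Quy \cite[Theorem~A]{PQ19} is the equivalence of (1) and (2) below, and our purpose is to give a simpler proof of it.

\begin{Theoremx}\label{main}
If $R$ is excellent and equidimensional, the following conditions are equivalent:
\begin{enumerate}
\item $R$ is $F$-nilpotent.
\item Every parameter ideal $\fq$ satisfies $\fq^F=\fq^*$.
\item Some parameter ideal $\fq$ satisfies $(\fq^{[p^e]})^F=(\fq^{[p^e]})^*$ for all $e\geq 0$.
\end{enumerate}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ need neither hypothesis on $R$.
\end{Theoremx}

Condition (3) comes out of the proof at no extra cost. The corresponding criteria in \cite[Theorems~5.11 and~5.16]{PQ19} require a filter regular system of parameters, and they test either all the ideals $(x_1^{p^{e_1}},\ldots,x_d^{p^{e_d}})$ or all the ideals $(x_1^{p^e},\ldots,x_t^{p^e})$ with $t\leq d$.

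The difficulty in Theorem~\ref{main} is to control the lower local cohomology modules using only full systems of parameters. Polstra and Quy remove one parameter at a time. To do so they develop relative Frobenius actions, bound the annihilators of the modules $H^0_\fm(R/(x_1^{p^e},\ldots,x_t^{p^e}))$ by means of attached primes, and prove deformation theorems for relative $F$-nilpotence. These results are of independent interest, but we need none of them. We replace them by the following statement, in which local cohomology means \v{C}ech cohomology.

\begin{Theoremx}\label{perfect}
Let $A$ be a perfect ring of characteristic $p$ and $I=(x_1,\ldots,x_d)$ an ideal of $A$. The following conditions are equivalent:
\begin{enumerate}
\item $H^j_I(A)=0$ for all $j<d$.
\item The natural map $A/I\to H^d_I(A)$ is injective.
\end{enumerate}
\end{Theoremx}

The idea for $(2)\Rightarrow(1)$ is to look at the maps of Koszul homology
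\[
H_i(x_1^{p^e},\ldots,x_d^{p^e};A)\longrightarrow H_i(x_1,\ldots,x_d;A),\qquad i>0.
\]
Condition (2) and induction on $i$ make them surjective, while perfectness makes them zero for large $e$. Theorem~\ref{main} follows by taking for $A$ the perfect closure $R_\perf$.

Several ingredients have appeared before. Theorem~\ref{perfect} is the analogue of a known criterion for regular sequences in Noetherian local rings; see \cite{MRS08}. Ma and Polstra show that $R$ is weakly $F$-nilpotent exactly when $R_\perf$ is a balanced big Cohen--Macaulay algebra (\cite[Proposition~12.22]{MP25}, as quoted in \cite[Section~2.1]{GMMQS26}). This already gives a quick route to $(1)\Rightarrow(2)$ in Theorem~\ref{main} (compare \cite[Exercise~68]{MP25}), so our contribution lies in the converse. The eventual vanishing of the displayed maps is known as weak proregularity. Bhatt, Iyengar and Ma proved it for parameters in the perfect closure of an excellent local domain, using $p$-standard systems of parameters \cite[Proposition~4.11]{BIM19}. For arbitrary perfect rings it is due to Gabber and Ramero \cite{GR}; see also \cite{Ha26}. We prove it by a degree count, and we assume none of the results cited in this paragraph.

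Section~\ref{prelim} fixes notation and recalls standard facts. Theorem~\ref{perfect} is proved in Section~\ref{koszul}, and Theorem~\ref{main} is deduced from it in Section~\ref{nilpotent}.

\section{Preliminaries}\label{prelim}

\subsection{Local cohomology and Koszul homology}\label{notation}
Let $A$ be a commutative $\FF_p$-algebra, not necessarily Noetherian, and let $I$ be the ideal generated by a sequence $\ux=x_1,\ldots,x_d$. Put $\ux^n=x_1^n,\ldots,x_d^n$ and $x=x_1\cdots x_d$, and put $x_S=\prod_{j\in S}x_j$ for $S\subseteq\{1,\ldots,d\}$. We write $H^j_I(A)$ for the cohomology of the \v{C}ech complex on $\ux$. The Koszul complex $K_\bullet(\ux;A)$ has a standard basis $u_S$, with $u_S$ in homological degree $|S|$, and its homology $H_i(\ux;A)$ is killed by $I$.

View $A$ as an algebra over $P=\FF_p[X_1,\ldots,X_d]$ via $X_j\mapsto x_j$, and use the notation $\uX$, $X$, $X_S$ in the same way. Set
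\[
\Lambda_e=P/(\uX^{p^e})\qquad\text{and}\qquad T_i(-)=\Tor_i^P(-,A).
\]
Each $\Lambda_e$ is an Artinian local ring with residue field $\Lambda_0=\FF_p$ and socle spanned by $X^{p^e-1}$. Thus there are an injection and a surjection of $P$-modules
\[
\sigma_e\colon\Lambda_0\to\Lambda_e,\quad 1\mapsto X^{p^e-1},
\qquad\qquad
\pi_e\colon\Lambda_e\to\Lambda_0,\quad 1\mapsto 1.
\]

\begin{remark}\label{standard}
The complex $K_\bullet(\uX^{p^e};P)$ is a free resolution of $\Lambda_e$, so $T_i(\Lambda_e)=H_i(\ux^{p^e};A)$. We use three standard facts about these modules.
\begin{enumerate}
\item The map $T_i(\pi_e)$ is induced by $u_S\mapsto x_S^{p^e-1}u_S$. Indeed, the same formula over $P$ defines a chain map lifting $\pi_e$.
\item The description of the \v{C}ech complex as a direct limit of Koszul complexes gives
\[
H^{d-i}_I(A)=\varinjlim_e T_i(\Lambda_e),
\]
where $\Lambda_e\to\Lambda_{e+1}$ is multiplication by $X^{p^{e+1}-p^e}$. The map from the $0$th term to the $e$th term is $T_i(\sigma_e)$. For $i=0$, the map from the $0$th term to the limit is the natural map $A/I\to H^d_I(A)$, $a\mapsto[a/x]$.
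\item If $T_i(\Lambda_0)=0$, then $T_i(N)=0$ for every finitely generated $\Lambda_e$-module $N$, by induction on the length of $N$.
\end{enumerate}
\end{remark}

\subsection{Tight closure and Frobenius closure}
Let $R^\circ$ be the complement of the union of the minimal primes of $R$. For an ideal $J$, an element $z$ lies in $J^F$ if $z^{p^e}\in J^{[p^e]}$ for some $e$. It lies in $J^*$ if there is $c\in R^\circ$ with $cz^{p^e}\in J^{[p^e]}$ for all $e\gg0$. Likewise, with $F$ the Frobenius action, set
\begin{align*}
0^F&=\{\eta\in H^d_\fm(R)\mid F^e(\eta)=0\text{ for some }e\},\\
0^*&=\{\eta\in H^d_\fm(R)\mid cF^e(\eta)=0\text{ for some }c\in R^\circ\text{ and all }e\gg0\}.
\end{align*}
Then $R$ is $F$-nilpotent if and only if it is weakly $F$-nilpotent and $0^F=0^*$. Nilpotence means that each element is killed by some power of $F$. (One power then kills them all, by \cite[Proposition~4.4]{L97}.)

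Given a parameter ideal $\fq=(x_1,\ldots,x_d)$ of $R$, define
\[
\theta_e\colon R\to H^d_\fm(R),\qquad z\mapsto[z/x^{p^e}].
\]
These maps are $R$-linear, their images cover $H^d_\fm(R)$, and they satisfy $\theta_e(\fq^{[p^e]})=0$ and $F(\theta_e(z))=\theta_{e+1}(z^p)$. Consequently
\begin{equation}\label{easy}
(\fq^{[p^e]})^F\subseteq\theta_e^{-1}(0^F)
\qquad\text{and}\qquad
(\fq^{[p^e]})^*\subseteq\theta_e^{-1}(0^*).
\end{equation}

The next lemma is the usual description of $0^*$, due to Smith \cite[Proposition~3.3]{S94} and also used in \cite{PQ19}. It is the only place where excellence and equidimensionality enter. We include a proof, which relies on two standard properties of an excellent local ring $R$. First, if $R$ is equidimensional then so is $\widehat R$ \cite[\S31]{M86}. Second, $(J\widehat R)^*\cap R=J^*$ for every ideal $J$, because $R/\sqrt0$ has a completely stable test element \cite[Theorem~6.1]{HH94}.

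\begin{lemma}[Smith]\label{smith}
If $R$ is excellent and equidimensional, then $\theta_e^{-1}(0^*)=(\fq^{[p^e]})^*$ for all $e\geq0$.
\end{lemma}

\begin{proof}
Replacing $\ux$ by $\ux^{p^e}$, it suffices to show $\theta_0^{-1}(0^*)\subseteq\fq^*$. By Cohen's structure theorem, $\widehat R$ is finite over a power series subring $V=k[[x_1,\ldots,x_d]]$. It becomes free after inverting a nonzero element of $V$. Clearing denominators, we find $0\neq b\in V$ such that multiplication by $b$ on $\widehat R$ factors $V$-linearly through a finite free $V$-module $L$. Since $\ux$ is regular on $L$, the maps $L/(\ux^{p^e})L\to H^d_{(\ux)}(L)$ are injective. Hence $b\cdot\ker\theta_e\subseteq\fq^{[p^e]}\widehat R$ for all $e$. Also $b\in\widehat R^\circ$, since by equidimensionality the minimal primes of $\widehat R$ contract to zero in $V$.

If $\theta_0(z)\in0^*$, there is $c\in R^\circ\subseteq\widehat R^\circ$ with $\theta_e(cz^{p^e})=0$ for all $e\gg0$. Then $bcz^{p^e}\in\fq^{[p^e]}\widehat R$ for all $e\gg0$, so $z\in(\fq\widehat R)^*\cap R=\fq^*$.
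\end{proof}

\section{On the Koszul homology of perfect rings}\label{koszul}

We keep the notation of Section~\ref{notation}. Recall that $A$ is \emph{perfect} if its Frobenius map is bijective. Theorem~\ref{perfect} needs two lemmas. The first is the weak proregularity mentioned in the introduction. It is closely related to the fact that Frobenius kills the higher homotopy groups of a simplicial commutative $\FF_p$-algebra \cite[Section~11]{BS17}.

\begin{lemma}\label{zero}
If $A$ is perfect and $i>0$, then $T_i(\pi_e)=0$ for all $e\gg0$.
\end{lemma}

\begin{proof}
Raising coefficients to the power $p^e$ gives an additive chain map $K_\bullet(\ux;A)\to K_\bullet(\ux^{p^e};A)$, which is bijective since $A$ is perfect. Composing it with the chain map of Remark~\ref{standard}(1) gives
\[
\Phi_e\Big(\sum a_Su_S\Big)=\sum a_S^{p^e}x_S^{p^e-1}u_S.
\]
It therefore suffices to show that, for $e\gg0$, the map $\Phi_e$ sends all $i$-cycles of $K_\bullet(\ux;A)$ to boundaries. Note that $\Phi_e$ is a chain map over any $P$-algebra, perfect or not.

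Consider the generic cycle. Let $\zeta=\sum_{|S|=i}Y_Su_S$ with new variables $Y_S$, and let $U$ be the quotient of $P[Y_S:|S|=i]$ by the coefficients of the Koszul differential $\partial\zeta$. Grade $U$ and $K_\bullet(\uX;U)$ by $\deg X_j=1$, $\deg Y_S=0$ and $\deg u_S=|S|$. As $U$ is Noetherian, $H_i(\uX;U)$ is a finitely generated graded $U$-module. It is killed by $(\uX)U=U_{>0}$, so it vanishes in large degrees. The cycle $\Phi_e(\zeta)$ has degree $ip^e$, and hence is a boundary for $e\gg0$. Any $i$-cycle $\sum a_Su_S$ over $A$ is the image of $\zeta$ under the $P$-algebra map $U\to A$, $Y_S\mapsto a_S$. So for the same $e$, its image under $\Phi_e$ is a boundary.
\end{proof}

The second lemma is a familiar socle argument, and does not require $A$ to be perfect.

\begin{lemma}\label{free}
If $A/I\to H^d_I(A)$ is injective, then $A/I^{[p^e]}$ is a free $\Lambda_e$-module for all $e\geq0$.
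\end{lemma}

\begin{proof}
Let $M=A/I^{[p^e]}$ and let $\fn$ be the maximal ideal of $\Lambda_e$, so that $M/\fn M=A/I$. Lifting an $\FF_p$-basis of $A/I$ gives a map $\varphi\colon G\to M$ from a free $\Lambda_e$-module which is bijective modulo $\fn$. Since $\fn$ is nilpotent, $\varphi$ is onto. For the same reason, if $\ker\varphi\neq0$ then $\ker\varphi$ contains a nonzero element killed by $\fn$. Such an element has the form $X^{p^e-1}g$ with $g\in G\setminus\fn G$. The class of $\varphi(g)$ in $A/I$ is then nonzero and lies in the kernel of $T_0(\sigma_e)\colon A/I\to M$. It therefore maps to zero in $H^d_I(A)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{perfect}]
$(1)\Rightarrow(2)$. Suppose that $T_{i+1}(\Lambda_0)=0$, as is the case for $i=d$. By Remark~\ref{standard}(3) we have $T_{i+1}(\coker\sigma_e)=0$, so $T_i(\sigma_e)$ is injective for every $e$. Hence
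\[
T_i(\Lambda_0)\longrightarrow H^{d-i}_I(A)
\]
is injective. If $i>0$, then (1) forces $T_i(\Lambda_0)=0$, and we repeat the argument with $i-1$ in place of $i$. On reaching $i=0$ we obtain (2).

$(2)\Rightarrow(1)$. By Remark~\ref{standard}(2) and (3), it suffices to prove $T_i(\Lambda_0)=0$ for all $i>0$. We use induction on $i$. With $N_e=\ker\pi_e$, there is an exact sequence
\[
T_i(\Lambda_e)\xrightarrow{\,T_i(\pi_e)\,}T_i(\Lambda_0)\longrightarrow T_{i-1}(N_e)\xrightarrow{\ \alpha\ }T_{i-1}(\Lambda_e).
\]
By Lemma~\ref{zero} we can choose $e$ so that the first map is zero. It remains to see that $\alpha$ is injective. If $i=1$, then $\alpha$ is the inclusion $N_e\subseteq\Lambda_e$ tensored over $\Lambda_e$ with $A/I^{[p^e]}$, and this module is free by Lemma~\ref{free}. If $i>1$, then $T_{i-1}(N_e)=0$ by the induction hypothesis and Remark~\ref{standard}(3).
\end{proof}

\section{\texorpdfstring{$F$}{F}-nilpotent rings}\label{nilpotent}

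We first write out what Theorem~\ref{perfect} says about the perfect closure of $R$. Here $R$ need not be excellent or equidimensional.

\begin{proposition}\label{weak}
Let $\fq=(x_1,\ldots,x_d)$ be any parameter ideal of $R$. Then $R$ is weakly $F$-nilpotent if and only if $(\fq^{[p^e]})^F=\theta_e^{-1}(0^F)$ for all $e\geq0$.
\end{proposition}

\begin{proof}
The ring $A=R_\perf=\varinjlim(R\xrightarrow{F}R\xrightarrow{F}\cdots)$ is perfect. Regard it as an algebra over the $0$th copy of $R$, and put $I=\fq A$. \v{C}ech cohomology commutes with direct limits, so
\[
H^j_I(A)=\varinjlim\big(H^j_\fm(R)\xrightarrow{F}H^j_\fm(R)\xrightarrow{F}\cdots\big).
\]
Thus condition (1) of Theorem~\ref{perfect} says that $R$ is weakly $F$-nilpotent.

Let $a\in A$ be represented by $z$ in the $e$th copy of $R$. In that copy $x_j$ is represented by $x_j^{p^e}$. So $a\in I$ if and only if $z\in(\fq^{[p^e]})^F$. The class $[a/x]\in H^d_I(A)$ is represented by $\theta_e(z)$, so it vanishes if and only if $\theta_e(z)\in0^F$. Thus condition (2) of Theorem~\ref{perfect} says that $\theta_e^{-1}(0^F)\subseteq(\fq^{[p^e]})^F$ for all $e$. The reverse inclusion is \eqref{easy}.
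\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix any parameter ideal $\fq$, and consider the inclusions
\[
(\fq^{[p^e]})^F\ \subseteq\ \theta_e^{-1}(0^F)\ \subseteq\ \theta_e^{-1}(0^*).
\]
By Proposition~\ref{weak}, the first is an equality for all $e$ if and only if $R$ is weakly $F$-nilpotent. Since the images of the $\theta_e$ cover $H^d_\fm(R)$, the second is an equality for all $e$ if and only if $0^F=0^*$. Therefore
\begin{equation}\label{criterion}
R\text{ is $F$-nilpotent}\iff(\fq^{[p^e]})^F=\theta_e^{-1}(0^*)\text{ for all }e\geq0.
\end{equation}
If $R$ is $F$-nilpotent, then \eqref{easy} and \eqref{criterion} give $\fq^*\subseteq\theta_0^{-1}(0^*)=\fq^F\subseteq\fq^*$. This proves $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is immediate. If $R$ is excellent and equidimensional, then $\theta_e^{-1}(0^*)=(\fq^{[p^e]})^*$ by Lemma~\ref{smith}, so \eqref{criterion} gives $(3)\Rightarrow(1)$.
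\end{proof}

Proposition~\ref{weak} also characterizes weak $F$-nilpotence in terms of the limit closure $\fq^{\lim}=\ker\theta_0$. For Buchsbaum rings, the ``only if'' part of the next statement is \cite[Proposition~3.13]{GMMQS26}.

\begin{corollary}
A Noetherian local ring $R$ of prime characteristic is weakly $F$-nilpotent if and only if $\fq^{\lim}\subseteq\fq^F$ for all parameter ideals $\fq$.
\end{corollary}

\begin{proof}
If $R$ is weakly $F$-nilpotent, then $\ker\theta_0\subseteq\theta_0^{-1}(0^F)=\fq^F$. Conversely, assume the containments, and suppose $F^n(\theta_e(z))=0$. Then $z^{p^n}\in(\fq^{[p^{e+n}]})^{\lim}\subseteq(\fq^{[p^{e+n}]})^F$, whence $z\in(\fq^{[p^e]})^F$. Now apply \eqref{easy} and Proposition~\ref{weak}.
\end{proof}

Finally, the Frobenius powers in condition (3) of Theorem~\ref{main} cannot be omitted.

\begin{example}
Let $R=k[[x,y]]/(y^2-x^2y)$. This ring is free over $k[[x]]$ with basis $1,y$, and $y^{p^e}=x^{2p^e-2}y$. In particular $y^p\in(x^p)$, so $(x)^F=\fm=(x)^*$. On the other hand, $x^2y^{p^e}\in(x^{2p^e})$ and $y^{p^e}\notin(x^{2p^e})$ for all $e$. Hence $y\in(x^2)^*\setminus(x^2)^F$, and $R$ is not $F$-nilpotent.
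\end{example}

\begin{thebibliography}{GMMQS26}

\bibitem[BB05]{BB05}
M.~Blickle and R.~Bondu, \emph{Local cohomology multiplicities in terms of \'etale cohomology}, Ann. Inst. Fourier (Grenoble) \textbf{55} (2005), 2239--2256.

\bibitem[BIM19]{BIM19}
B.~Bhatt, S.~B. Iyengar, and L.~Ma, \emph{Regular rings and perfect(oid) algebras}, Comm. Algebra \textbf{47} (2019), 2367--2383; arXiv:1803.03229.

\bibitem[BS17]{BS17}
B.~Bhatt and P.~Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. \textbf{209} (2017), 329--423.

\bibitem[GMMQS26]{GMMQS26}
K.~Goel, K.~Maddox, L.~E. Miller, P.~H. Quy, and A.~Simpson, \emph{A Buchsbaum theory for Frobenius closure}, arXiv:2602.03947.

\bibitem[GR]{GR}
O.~Gabber and L.~Ramero, \emph{Foundations for almost ring theory}, arXiv:math/0409584.

\bibitem[Ha26]{Ha26}
K.~Hayashi, \emph{Regular rings and perfectoid towers}, arXiv:2605.27337.

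\bibitem[HH94]{HH94}
M.~Hochster and C.~Huneke, \emph{$F$-regularity, test elements, and smooth base change}, Trans. Amer. Math. Soc. \textbf{346} (1994), 1--62.

\bibitem[L97]{L97}
G.~Lyubeznik, \emph{$F$-modules: applications to local cohomology and $D$-modules in characteristic $p>0$}, J. Reine Angew. Math. \textbf{491} (1997), 65--130.

\bibitem[M86]{M86}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[MM26]{MM26}
K.~Maddox and L.~E. Miller, \emph{$F$-depth and $F$-nilpotent rings: generalizations and applications}, arXiv:2609.09558.

\bibitem[MP25]{MP25}
L.~Ma and T.~Polstra, \emph{$F$-singularities: a commutative algebra approach}, book manuscript, 2025.

\bibitem[MRS08]{MRS08}
T.~Marley, M.~W. Rogers, and H.~Sakurai, \emph{Gorenstein rings and irreducible parameter ideals}, Proc. Amer. Math. Soc. \textbf{136} (2008), 49--53; arXiv:math/0608661.

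\bibitem[PQ19]{PQ19}
T.~Polstra and P.~H. Quy, \emph{Nilpotence of Frobenius actions on local cohomology and Frobenius closure of ideals}, J. Algebra \textbf{529} (2019), 196--225; arXiv:1803.04081.

\bibitem[S94]{S94}
K.~E. Smith, \emph{Tight closure of parameter ideals}, Invent. Math. \textbf{115} (1994), 41--60.

\bibitem[ST17]{ST17}
V.~Srinivas and S.~Takagi, \emph{Nilpotence of Frobenius action and the Hodge filtration on local cohomology}, Adv. Math. \textbf{305} (2017), 456--478.

\end{thebibliography}

\end{document}
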